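\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Sharp rigidity relative to a quasiregular mapping]
{Sharp rigidity estimates relative to a quasiregular mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(A)=\sqrt{A^TA}$. Lorent showed that two planar quasiregular mappings $u,v$ with $S(Du)$ close to $S(Dv)$ almost differ by a rigid motion. His estimate has a small H\"older exponent and needs a non-degeneracy hypothesis. We prove a linear estimate in every dimension. If $u$ is $Q$-quasiregular and at most $m$-to-one near the closure of a bounded Lipschitz domain $U\subset\R^n$, then every $v\in W^{1,n}(U;\R^n)$ with $\det Dv\ge0$ satisfies
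$$
\min_{R\in SO(n)}\|Dv-RDu\|_{L^n(U)}\le \exp\big(Cm^{\frac1{n-1}}\big)\,\|S(Dv)-S(Du)\|_{L^n(U)}.
$$
The growth in $m$ is optimal. In the plane the $L^q$ version holds precisely for $\frac{2Q}{Q+1}<q<\frac{2Q}{Q-1}$. With no hypothesis on multiplicity or degeneracy we prove an interior H\"older estimate, which disproves a conjecture of Lorent, and in the plane we compute its critical exponent.
\end{abstract}
\maketitle

A diffeomorphism of a domain in $\R^n$ is determined up to an isometry by the way it changes lengths. For mappings that almost preserve lengths, the optimal quantitative form of this fact is the following theorem. It was proved in \cite{FJM} for $q=2$; see \cite{CDM} for the other exponents.

\begin{theorem}[Friesecke, James and M\"uller]\label{TF}
Let $U\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $1<q<\infty$. Then every $v\in W^{1,q}(U;\R^n)$ satisfies
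$$
\min_{R\in SO(n)}\|Dv-R\|_{L^q(U)}\le C(U,q)\,\|\dist(Dv,SO(n))\|_{L^q(U)}.
$$
\end{theorem}

One way to extend Theorem \ref{TF} is to replace $SO(n)$ by another set of matrices, as in \cite{LLP}, \cite{Bor}. We are concerned with another one. Theorem \ref{TF} compares $v$ with the identity, and we wish to compare $v$ with a general mapping $u$. Write $S(A)=\sqrt{A^TA}$.

\begin{question}\label{q1}
Let $u,v$ preserve orientation. If $S(Dv)-S(Du)$ is small, must $Dv-RDu$ be small for some $R\in SO(n)$, and at what rate?
\end{question}

Some hypothesis on $u$ is needed even when $S(Du)=S(Dv)$, see \cite{CM1}, \cite{Lo1}. Ciarlet and Mardare \cite{CM1}, \cite{CM2} obtained a linear estimate when $u$ is a $C^1$ immersion, with a constant depending on $u$. Linear estimates are also known for piecewise bi-Lipschitz $u$ (Neukamm and Richter \cite{NR}) and for $C^1$ immersions into spheres (Li and Newell \cite{LN}). In all these results $Du$ and $(Du)^{-1}$ are bounded.

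Lorent \cite{Lo} treated mappings whose gradient may vanish or blow up. Let $B_r$ be the ball of radius $r$ about the origin. He proved that if $u,v:B_1\to\R^2$ are $Q$-quasiregular and
\begin{equation}\label{hyp}
\int_{B_1}|Du|^2\le\pi,\qquad \int_{B_1}(\det Du)^{-p}\le C_p,\qquad \int_{B_1}|S(Du)-S(Dv)|^2=\ep
\end{equation}
with $p\in(0,1)$, then for some $R\in SO(2)$ and a large absolute constant $M$
\begin{equation}\label{lorent}
\int_{B_{1/2}}|Dv-RDu|\le c\,C_p^{\frac2p}\,\ep^{\frac{p^2}{MQ^5\log(10C_pQ)}}.
\end{equation}
(This is the published form. The 2013 preprint has $1$, $C_p^{1/p}$, $p^3$ in place of $\pi$, $C_p^{2/p}$, $p^2$.) We know of no later improvement. Lorent expected that the exponent has to decrease as $Q$ or the degree of $u$ grows. Conjecture 1 of the preprint asserts that without the bound on $\int(\det Du)^{-p}$ the left side of \eqref{lorent} can remain at least $1$ while $\ep\to0$.

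We show that Theorem \ref{TF} holds, with its linear rate, relative to any quasiregular mapping in any dimension. Recall that $u\in W^{1,n}_{loc}$ is $Q$-quasiregular if $\|Du\|^n\le Q\det Du$ a.e. Here $\|\cdot\|$ is the operator norm, while $|\cdot|$ will be the Euclidean norm. We measure the error by
$$
\E(x)=\min_{R\in SO(n)}|Dv(x)-RDu(x)|.
$$
Where $\det Dv\ge0$, polar decomposition and the inequality of \cite{AY} give
\begin{equation}\label{ES}
\E\le|S(Dv)-S(Du)|\le\sqrt2\,\E .
\end{equation}
Let $q^*=q^*(n,Q)$ be the supremum of those $t$ for which an inequality $\|Du\|_{L^t(B_1)}\le C\|Du\|_{L^n(B_2)}$ holds for all $Q$-quasiregular $u$ on $B_2$. Put $q_*=q^*/(q^*-n+1)$, and $q_*=1$ if $q^*=\infty$. Higher integrability \cite{IM} gives $q_*<n<q^*$, and by Astala's theorem \cite{As}, \cite[Chapters 13, 14]{AIM}
$$
q_*=\frac{2Q}{Q+1},\qquad q^*=\frac{2Q}{Q-1}\qquad\text{when }n=2.
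$$

\begin{theorem}\label{T1}
Let $n\ge2$ and $q_*<q<q^*$. Let $U$ be a bounded Lipschitz domain whose closure lies in a domain $\Omega\subset\R^n$. If $u:\Omega\to\R^n$ is $Q$-quasiregular and takes no value more than $m$ times, then for every $v\in W^{1,q}(U;\R^n)$
\begin{equation}\label{main}
\min_{R\in SO(n)}\|Dv-RDu\|_{L^q(U)}\le\exp\big(Cm^{\frac1{n-1}}\big)\,\|\E\|_{L^q(U)},
\end{equation}
where $C=C(U,\Omega,Q,q)$.
\end{theorem}

Every non-constant quasiregular mapping has finite multiplicity on compact sets, so it satisfies the hypothesis after shrinking $\Omega$. The mapping $v$ is an arbitrary Sobolev mapping. In Section \ref{examples} we show that for $n=2$ the estimate fails for every other $q\in(1,\infty)$, already with $m=1$. We also show that the dependence on $m$ is optimal up to the value of $C$, for all $Q$ if $n=2$ and for large $Q$ if $n\ge3$.

Under Lorent's hypotheses we obtain the following replacement for \eqref{lorent}.

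\begin{theorem}\label{T2}
Let $u:B_1\to\R^2$ be $Q$-quasiregular, let $v\in W^{1,2}(B_1;\R^2)$ with $\det Dv\ge0$, and assume \eqref{hyp} for some $p>0$. Then for some $R\in SO(2)$
$$
\|Dv-RDu\|_{L^2(B_{1/2})}\le c(p,Q)\,C_p^{\frac1p}\,\ep^{\frac12}.
$$
\end{theorem}

Taking $v=(1+h)u$ shows that the power $\frac12$ is best possible.

Finally we drop every hypothesis of non-degeneracy. The linear estimate is then false, but a H\"older estimate remains. Let $\mu(s)$ be the modulus of the Gr\"otzsch ring $B_1\setminus[0,s]$, see Subsection \ref{grotzsch}, and define $\theta_*=\theta_*(Q,r)\in(0,1)$ by
\begin{equation}\label{thetastar}
\mu\Big(\cos\frac{\pi\theta_*}2\Big)=\frac1Q\,\mu\Big(\frac{2r}{1+r^2}\Big).
\end{equation}

\begin{theorem}\label{T3}
Let $n\ge2$, $1\le q<q^*$ and $0<r<1$. There are $\theta\in(0,1)$ and $C$, depending only on $n,Q,q,r$, such that
\begin{equation}\label{holder}
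\min_{R\in SO(n)}\|Dv-RDu\|_{L^q(B_r)}\le C\big(\|\E\|_{L^q(B_1)}^\theta+\|\E\|_{L^q(B_1)}\big)
\end{equation}
for every $Q$-quasiregular $u:B_1\to\R^n$ with $\int_{B_1}|Du|\le1$ and every $v\in W^{1,q}(B_1;\R^n)$.

If $n=2$ and $q_*<q<q^*$, then \eqref{holder} holds for every $\theta\in(0,\theta_*)$, with $C$ depending also on $\theta$. It fails for every $\theta>\theta_*$, even for $Q$-quasiregular $v$.
\end{theorem}

For instance $\theta_*(1,r)=1-\frac4\pi\arctan r$, so $\theta_*(1,\frac12)\approx0.41$. The exponent $q=2$ is allowed in \eqref{holder} in every dimension. Thus Question \ref{q1}, which Lorent posed in $L^2$, has a positive answer in the interior for all quasiregular $u$, and the conjecture mentioned above is false for each fixed $Q$.

We do not decide the endpoint $\theta=\theta_*$. For $n\ge3$ we do not identify the best $\theta$ or the exact range of $q$ in Theorem \ref{T1}. The constants $C$ and $c(p,Q)$ come from a compactness argument and are not explicit.

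\section{Proof Sketch}

\subsection{The injective case}
Put $W=Dv\,(Du)^{-1}$ and $d\nu=\det Du\,dx$. Where $u$ is injective, $W$ is the gradient of $v\circ u^{-1}$ read in the original variables. Theorem \ref{TF} then says that $W$ is close to a rotation in the mean with respect to $\nu$. This observation, and the patching of finitely many such neighbourhoods, go back to Ciarlet and Mardare \cite{CM1}.

\subsection{Bounded multiplicity}
Infinitely many neighbourhoods are needed near the branch set. However the branch set is null and does not disconnect the domain. By compactness, a bounded number of neighbourhoods therefore covers all but a small part of a given ball, and we get a linear estimate off a small set (Lemma \ref{Lweak}).

If the multiplicity is bounded then $\nu$ is doubling (Lemma \ref{Ldoub}; compare Heinonen and Koskela \cite{HK}), and this weak estimate is available at every place and scale. A stopping time argument of the kind used by Lerner \cite{Le} removes the exceptional sets (Lemma \ref{Lstrong}). This proves \eqref{main} with an unspecified dependence on $m$.

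\subsection{The general case}
Divide the ball into cubes of side $\delta$ and fix a large $\kappa$. Near a cube on which $u$ oscillates by at least $\delta^\kappa$, the multiplicity is bounded in terms of $\kappa$. So the linear estimate applies there, and it can be passed along chains of such cubes (Lemma \ref{Lchain}).

If two cubes cannot be joined, then they are separated by a connected set on which $u$ is almost constant. This forces $u$ to be almost constant on one of the two cubes (Lemma \ref{Lsep}), and there the choice of rotation hardly matters. The idea that instability comes from such a disconnection is familiar in phase retrieval \cite{ADGY}, \cite{GR}. The outcome is the next proposition, which yields both Theorem \ref{T3} and the dependence on $m$ in Theorem \ref{T1}.

\begin{proposition}\label{P1}
Let $q_*<q<q^*$ and $0<r<1$. There are $\theta\in(0,1)$ and $C$ with the following property. Let $u:B_1\to\R^n$ be $Q$-quasiregular with $\int_{B_1}|Du|\le1$, let $v\in W^{1,q}(B_1;\R^n)$ and let $0<\tau\le1$. Then there are $R\in SO(n)$ and a measurable set $X\subset B_r$ such that
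\begin{equation}\label{prop}
\|Du\|_{L^{\max(n,q)}(X)}\le C\tau^\theta,\qquad
\|Dv-RDu\|_{L^q(B_r\setminus X)}\le C\tau^{\theta-1}\|\E\|_{L^q(B_1)}.
\end{equation}
If $n=2$, any $\theta\in(0,\theta_*(Q,r))$ can be used.
\end{proposition}

\section{Preliminaries}

\subsection{Notation}
Constants $C,c>0$ depend only on $n$, $Q$ and the exponents, radii and domains fixed in the statement being proved. They never depend on $u$, $v$ or $m$. Cubes are closed, $\ell(P)$ is the side of a cube $P$, and $\lambda P$ is the concentric dilate of a cube or ball. We write $t'=t/(t-1)$ and
$$
\av{f}_{t,A}=\Big(\frac1{|A|}\int_A|f|^t\Big)^{1/t},\qquad \omega(A)=\diam u(A).
$$
The multiplicity of $u$ on $A$ is $\sup_y\#(A\cap u^{-1}(y))$. Note that for $s>1$
\begin{equation}\label{dual}
s>q_*\iff (n-1)s'<q^*.
\end{equation}

Proposition \ref{P1} and the estimate \eqref{holder} are trivial for constant $u$, so we assume that $u$ is not constant. Then $\det Du>0$ a.e., and we keep the notation $W=Dv\,(Du)^{-1}$, $d\nu=\det Du\,dx$. The singular values of $Du$ are comparable to each other. Hence, up to constants depending on $n$ and $Q$, for every matrix $M$
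\begin{equation}\label{alg}
\det Du\asymp|Du|^n,\qquad |MDu|\asymp|M||Du|,\qquad \E\asymp\dist(W,SO(n))\,|Du|.
\end{equation}
Also $|Dv|\le\E+|Du|$, and so for every rotation $R$
\begin{equation}\label{triv}
|Dv-RDu|\le\E+2|Du|.
\end{equation}

\subsection{Quasiregular mappings}
We use the following standard facts, for which see \cite{Ri}, \cite{IM} and \cite[Chapters 3, 14]{HKM}.

\step{(a) Topology} The mapping $u$ is continuous, open and discrete. In particular $|u-a|$ obeys the maximum principle. The branch set, where $u$ is not locally injective, is closed and null, and it disconnects no subdomain. The area formula holds. Where $u$ is injective its inverse is quasiconformal.

\step{(b) Local estimates} Let $P$ be a cube or ball of diameter $d$, let $\lambda>1$ and $1\le t<q^*$. If $u$ is $Q$-quasiregular on $\lambda P$ then
\begin{equation}\label{loc}
d\,\av{Du}_{t,P}\le C\omega(\lambda P),\qquad \omega(P)\le Cd\,\av{Du}_{1,\lambda P}.
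\end{equation}
The first inequality combines the definition of $q^*$ with Caccioppoli's inequality. The second combines the local supremum bound for the coordinates of $u$ with Poincar\'e's inequality. In particular $\int_{B_1}|Du|\le1$ implies $\omega(B_\rho)+\|Du\|_{L^t(B_\rho)}\le C$ for each $\rho<1$.

\step{(c) Compactness} A locally bounded sequence of $Q$-quasiregular mappings has a subsequence $u_j$ that converges, locally uniformly and weakly in $W^{1,n}_{loc}$, to a $Q$-quasiregular mapping $u_\infty$. Suppose $u_\infty$ is not constant. By stability of the degree, each $x$ has a neighbourhood on which, for large $j$, the multiplicity of $u_j$ is at most the local index $i(x,u_\infty)$. This index is finite, and it equals $1$ off the branch set of $u_\infty$.

\step{(d) The logarithmic estimate} Suppose $|u|\le1$ on $B_1$ and $0<\tau<1$. By Reshetnyak's theorem $\psi=1-\log\max(|u|,\tau)\ge1$ is a supersolution of an equation of $n$-Laplace type whose structure constants depend only on $n,Q$. Testing with $\zeta^n\psi^{1-n}$, where $\zeta$ is a cut-off function, gives
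\begin{equation}\label{logest}
\int_{B_\rho}|\nabla\log\psi|^n\le C(n,Q,\rho)\qquad\text{for }\rho<1.
\end{equation}

\subsection{Oscillation and separation}
For continuous $f\in W^{1,n}(B_\rho)$, the Sobolev embedding on spheres gives Gehring's inequality
\begin{equation}\label{sph}
\int_0^\rho\Big(\osc_{\partial B_s}f\Big)^n\,\frac{ds}s\le C(n)\int_{B_\rho}|\nabla f|^n.
\end{equation}
We also need a consequence of the Mayer--Vietoris sequence.
\begin{itemize}
\item[(S)] If a finite union of disjoint relatively closed subsets of an open ball separates two points in that ball, then one of the subsets already separates them.
\end{itemize}

\subsection{The Gr\"otzsch ring}\label{grotzsch}
Here $n=2$; see \cite[Chapter II]{LV}. The ring $B_1\setminus[0,s]$ is conformally equivalent to $\{1<|z|<e^{\mu(s)}\}$, and $\mu$ is a decreasing homeomorphism of $(0,1)$ onto $(0,\infty)$. Put $\varrho(z,z')=|z-z'|/|1-\bar zz'|$. Then $\varrho\le\varrho(r,-r)=2r/(1+r^2)$ on $B_r\times B_r$.

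By Gr\"otzsch's theorem, a continuum in $B_1$ containing $z$ and $z'$ has capacity at least $2\pi/\mu(\varrho(z,z'))$ relative to $B_1$, with equality for the hyperbolic segment. By the Hersch--Pfluger theorem, a $Q$-quasiconformal mapping $w$ of $B_1$ onto itself satisfies
\begin{equation}\label{HP}
\mu\big(\varrho(w(z),w(z'))\big)\ge Q^{-1}\mu\big(\varrho(z,z')\big),
\end{equation}
and for given $z\ne z'$ equality is attained by some $w$.

\section{Lemmas for Theorem \ref{T1}}

\subsection{Multiplicity and doubling}

\begin{lemma}\label{Ldoub}
Let $B$ be a ball.
\begin{itemize}
\item[(i)] If $u$ is $Q$-quasiregular with multiplicity at most $m$ on $4B$, then $\omega(2B)\le\exp(Cm^{1/(n-1)})\,\omega(B)$.
\item[(ii)] If $u$ is $Q$-quasiregular on $2B$ and $0<\omega(2B)\le K\omega(B)$, then the multiplicity of $u$ on $B$ is bounded in terms of $n,Q,K$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Ldoub}]
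We may take $B=B_1$ and $u(0)=0$.

(i) Define $a>0$ and $L\ge0$ by $\sup_{B_1}|u|=a$ and $\sup_{B_2}|u|=ae^L$. Let $f=\min(\log^+(|u|/a),L)$. By the area formula
$$
\int_{B_4}|\nabla f|^n\le Cm\int_{a<|y|<ae^L}|y|^{-n}\,dy=CmL.
$$
As $f=0$ on $B_1$, Poincar\'e's inequality gives $\int_{B_4}f\le C(mL)^{1/n}$. By the maximum principle $\max_{\partial B_s}f=L$ for $2<s<4$, so \eqref{sph} gives $\int_{B_4\setminus B_2}(L-f)\le C(mL)^{1/n}$. Adding these, $L\le C(mL)^{1/n}$. Thus $L\le Cm^{1/(n-1)}$, and $\omega(B_2)\le2e^L\omega(B_1)$.

(ii) Otherwise there are $u_j$ with $u_j(0)=0$, $\diam u_j(B_2)=1$ and $\diam u_j(B_1)\ge1/K$ whose multiplicities on $B_1$ tend to infinity. A subsequence converges locally uniformly in $B_2$ to a non-constant mapping. Covering $\overline{B_1}$ by finitely many of the neighbourhoods in (c) gives a contradiction.
\end{proof}

\subsection{Rigidity for bounded multiplicity}

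\begin{definition}
Let $q_*<s<q^*$ and $0<\eta<1$. A number $A\ge1$ is \emph{$(s,\eta)$-admissible} if the following holds. For every non-constant $Q$-quasiregular $u$ on $B_2$ with $\int_{B_2}|Du|\le1$ and every $v\in C^\infty(\overline{B_2};\R^n)$, there are $R\in SO(n)$ and a measurable set $X\subset B_1$ with
$$
\nu(X)\le\eta,\qquad \int_{B_1\setminus X}|W-R|\,d\nu\le A\|\E\|_{L^s(B_2)}.
$$
\end{definition}

\begin{lemma}\label{Lweak}
For all such $s$ and $\eta$ there is an $(s,\eta)$-admissible number.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lweak}]
Suppose that $(u_j,v_j)$ violates the condition with $A=j$. We use the index $j$ for the associated objects and put $\ep_j=\|\E_j\|_{L^s(B_2)}$. We may assume that $u_j(0)=0$ and that $u_j\to u_\infty$ as in (c). By (b), $Du_j$ is bounded in $L^t(B_{3/2})$ for each $t<q^*$. If $u_\infty$ is constant, then $\nu_j(B_1)\to0$ by \eqref{loc}, and $X=B_1$ gives a contradiction. So $u_\infty$ is not constant. Let $G$ be $B_{3/2}$ with the branch set of $u_\infty$ removed. This is a connected open set of full measure in $B_{3/2}$.

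\step{Step 1} Each $x\in G$ is the centre of a ball $V'\subset G$ such that, for large $j$,
\begin{equation}\label{w1}
\min_{R\in SO(n)}\int_{V'}|W_j-R|\,d\nu_j\le C\ep_j.
\end{equation}

\step{Proof of Step 1} By (c) there is a ball $V\Subset G$ about $x$ such that $u_\infty$ and, for large $j$, $u_j$ are injective on $\overline V$. Let $Y$ be the ball about $u_\infty(x)$ of radius $\frac12\dist(u_\infty(x),u_\infty(\partial V))$. By uniform convergence there is a smaller ball $V'$ about $x$ with $u_j(V')\subset Y\subset u_j(V)$ for large $j$. The mapping $w_j=v_j\circ(u_j|_V)^{-1}$ belongs to $W^{1,n}(Y;\R^n)$, and $Dw_j\circ u_j=W_j$ a.e.\ in $V\cap u_j^{-1}(Y)$.

By \eqref{dual} we can choose $1<\sigma<\min(s,n)$ with $(n-\sigma)s/(s-\sigma)<q^*$. Apply Theorem \ref{TF} to $w_j$ in $L^\sigma(Y)$ and change variables. By \eqref{alg} and H\"older's inequality, for some rotation $R$
$$
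\int_{V'}|W_j-R|^\sigma d\nu_j\le C\int_V\dist^\sigma(W_j,SO(n))\,d\nu_j\le C\int_V\E_j^\sigma|Du_j|^{n-\sigma}\le C\ep_j^\sigma .
$$
Since $\nu_j(V')\le C$, this proves \eqref{w1}.

\step{Step 2} We patch these estimates. By the $L^t$ bound with $t>n$, there is a compact set $F\subset G\cap B_1$ with $\nu_j(B_1\setminus F)\le\eta$ for all $j$. As $G$ is connected, $F$ is covered by finitely many balls $V'_1,\dots,V'_k$ from Step 1 whose union is connected. Let $R_{i,j}$ be the rotation in \eqref{w1} for $V'_i$. If $V'_i\cap V'_l\ne\emptyset$, then weak lower semicontinuity gives
$$
\liminf_{j\to\infty}\nu_j(V'_i\cap V'_l)\ge c\int_{V'_i\cap V'_l}|Du_\infty|^n>0 .
$$
Hence $|R_{i,j}-R_{l,j}|\le C'\ep_j$ for large $j$, with $C'$ independent of $j$. It follows that $\int_F|W_j-R_{1,j}|\,d\nu_j\le C''\ep_j$ with $C''$ independent of $j$. For large $j$ this contradicts the choice of $(u_j,v_j)$.
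\end{proof}

\begin{lemma}\label{Lstrong}
In the setting of Theorem \ref{T1}, fix $s\in(q_*,q)$ and put $\Lambda=\exp(m^{1/(n-1)})$. There are constants $C_1$ and $C$ such that if $A$ is $(s,\Lambda^{-C_1})$-admissible, then
$$
\min_{R\in SO(n)}\|Dv-RDu\|_{L^q(U)}\le A\Lambda^C\|\E\|_{L^q(U)}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lstrong}]
Both sides are continuous in $v\in W^{1,q}(U;\R^n)$, so we may assume that $v\in C^\infty(\overline U;\R^n)$. As $\Lambda\ge e$, constants can be absorbed into powers of $\Lambda$. Fix $t$ with $\max(n,q)<t<q^*$. For a cube $P$, let $B_P\supset3P$ be the concentric ball of radius $2n\ell(P)$. Call $P$ \emph{interior} if $2B_P\subset U$. Dyadic subcubes of interior cubes are interior.

Take a Whitney decomposition $\mathcal W$ of $U$ into interior cubes, in which the sides of touching cubes have ratio at most $4$. Lipschitz domains satisfy Boman's chain condition, see \cite{Bo}. That is, there are $P_0\in\mathcal W$ and $N=N(U)\ge8n$ such that each $P\in\mathcal W$ is the end of a chain $P_0,P_1,\dots,P_k=P$ of distinct, consecutively touching cubes of $\mathcal W$ with $P\subset NP_i$ for all $i$.

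\step{Step 1} If $P$ is interior and $P'\subset3P$ is a cube with $\ell(P')\ge\ell(P)/4$, then
\begin{equation}\label{RH}
\Big(\frac1{|P|}\int_{NP\cap U}|Du|^t\Big)^{1/t}\le\Lambda^C\av{Du}_{1,P'}.
\end{equation}

\step{Proof of Step 1} Suppose first that $\ell(P)\le c\dist(U,\partial\Omega)$ with $c$ small. A bounded number of applications of Lemma \ref{Ldoub}(i) gives $\omega(2NP)\le\Lambda^C\omega(\frac12P')$, and \eqref{loc} gives \eqref{RH}.

Otherwise $\ell(P)$ is bounded below. Cover $\overline U$ by a fixed finite family of equal balls centred in $\overline U$, so small that their $16$-fold dilates lie in $\Omega$ and one of them lies in $\frac12P'$. By Lemma \ref{Ldoub}(i), $\omega(2B)\le\Lambda^C\omega(B')$ for intersecting balls $B,B'$ of the family. By connectedness the same holds for any two of the balls, with a larger $C$. Again \eqref{loc} gives \eqref{RH}.

\step{Step 2} We attach a rotation to each interior cube $P$. Put $a_P=\av{Du}_{1,2B_P}$. Since $2B_P\subset NP\cap U$, \eqref{RH} and \eqref{alg} give a number $\Delta=\Lambda^C$ such that, for $P,P'$ as in Step 1,
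\begin{equation}\label{dbl}
\nu(P)\le\Delta\nu(P'),\qquad a_P^n|P|\le\Delta\nu(P).
\end{equation}
Let $\eta=\Lambda^{-C_1}$. Rescaling the definition of admissibility from $B_2$ to $2B_P$, we find $R_P\in SO(n)$ and $X\subset B_P$ with
$$
\nu(X)\le C\eta a_P^n|P|,\qquad\int_{B_P\setminus X}|W-R_P|\,d\nu\le CAa_P^{n-1}|P|\av{\E}_{s,2B_P}.
$$
Define
$$
b_P=\frac{A\av{\E}_{s,2B_P}}{\eta\,a_P},\qquad X_P=\{x\in3P:|W(x)-R_P|>b_P\}.
$$
By Chebyshev's inequality $\nu(X_P)\le C\eta a_P^n|P|\le C\eta\Delta\nu(P)$. We fix $C_1$ so large that this gives
\begin{equation}\label{small}
\nu(X_P)\le\frac{\nu(P)}{4\Delta}.
\end{equation}

\step{Step 3} There are a family $\mathcal S$ of interior cubes and essentially disjoint sets $G_P\subset P$, $P\in\mathcal S$, such that $|P|\le\Lambda^C|G_P|$ and
\begin{equation}\label{sparse}
|W-R_{P_0}|\le2\sum_{P\in\mathcal S}b_P\mathbf 1_{NP}\qquad\text{a.e.\ in }U.
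\end{equation}

\step{Proof of Step 3} The \emph{children} of an interior cube $P$ are the maximal dyadic subcubes $P'$ of $P$ with $\nu(X_P\cap P')>\nu(P')/(2\Delta)$. Let $G_P$ be $P$ with its children removed. By \eqref{small} the children are proper subcubes, of total $\nu$-measure at most $\nu(P)/2$. By Lebesgue's differentiation theorem they cover almost all of $X_P\cap P$. So $|W-R_P|\le b_P$ a.e.\ in $G_P$. By H\"older's inequality and \eqref{RH},
$$
\tfrac12\nu(P)\le\nu(G_P)\le|G_P|^{1-\frac nt}\|Du\|_{L^t(P)}^n\le\Lambda^C\Big(\frac{|G_P|}{|P|}\Big)^{1-\frac nt}\nu(P),
$$
and so $|P|\le\Lambda^C|G_P|$. Let $\mathcal S$ consist of the cubes of $\mathcal W$ and all their descendants. The $k$-th generation has $\nu$-measure at most $2^{-k}\nu(U)$, so the sets $G_P$ partition $U$ up to a null set.

We claim that
\begin{equation}\label{nb}
|R_P-R_{P'}|\le b_P+b_{P'}
\end{equation}
if $P'$ is a child of $P$, and also if $P,P'\in\mathcal W$ touch and $\ell(P')\le\ell(P)$. In the first case let $P''$ be the dyadic parent of $P'$. Maximality and \eqref{dbl} give $\nu(X_P\cap P')\le\nu(P'')/(2\Delta)\le\nu(P')/2$. In the second case $P'\subset3P$, and $\nu(X_P)\le\nu(P')/4$ by \eqref{small} and \eqref{dbl}. In both cases $\nu(X_{P'})\le\nu(P')/4$. Hence $P'\setminus(X_P\cup X_{P'})$ has positive measure, and \eqref{nb} follows.

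For $x\in G_P$, go from $P_0$ along the chain to the Whitney cube containing $P$, and then down through the generations to $P$. The cubes met are distinct, and the $N$-fold dilate of each contains $x$. Summing \eqref{nb} along this sequence gives \eqref{sparse}.

\step{Step 4} We conclude by duality. Let $g\ge0$ with $\|g\|_{L^{q'}(U)}=1$, and extend $g$ and $\E$ by zero outside $U$. Let $\mathcal M_sf=(\mathcal M|f|^s)^{1/s}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By H\"older's inequality and \eqref{RH}, $\int_{NP}g|Du|\le\Lambda^Ca_P\av g_{t',NP}|P|$. So by Step 3
\begin{align*}
\int_Ug\,|Dv-R_{P_0}Du|&\le2\sum_{P\in\mathcal S}b_P\int_{NP}g|Du|
\le A\Lambda^C\sum_{P\in\mathcal S}\av\E_{s,2B_P}\av g_{t',NP}|G_P|\\
&\le A\Lambda^C\int_U\mathcal M_s\E\;\mathcal M_{t'}g\le A\Lambda^C\|\E\|_{L^q(U)}.
\end{align*}
The last inequality is the maximal theorem, which applies because $s<q$ and $t'<q'$.
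\end{proof}

Lemmas \ref{Lweak} and \ref{Lstrong} prove \eqref{main} with some finite constant $C(U,\Omega,Q,q,m)$ in place of the exponential. This constant does not change when $U$ and $\Omega$ are translated and dilated together. Only this form of \eqref{main} is used in the rest of the section.

\subsection{Chains and separating sets}
Given $0<\rho<1$ and a small $\delta>0$, let $\G$ be the family of cubes of the grid $\delta\mathbb Z^n$ that meet $B_\rho$. It has at most $C\delta^{-n}$ members. Two cubes of $\G$ are \emph{joined at level $h$} if they are the ends of a chain of consecutively touching cubes of $\G$, all of which (the ends included) satisfy $\omega(P)\ge h$.

\begin{lemma}\label{Lchain}
Let $q,u,v$ be as in Proposition \ref{P1}, let $\kappa\ge1$, and let $\delta\le\delta_0(n,Q,\rho)$. To each $P\in\G$ with $\omega(P)\ge\delta^\kappa$ one can assign $R_P\in SO(n)$ so that, whenever $P$ and $P'$ are joined at a level $h\ge\delta^\kappa$,
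$$
\|Dv-R_{P'}Du\|_{L^q(3P)}\le C\delta^{-n}\,\frac{\omega(P)}h\,\|\E\|_{L^q(B_1)}.
$$
Here $C=C(n,Q,q,\rho,\kappa)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lchain}]
Write $\ep=\|\E\|_{L^q(B_1)}$ and let $\omega(P)\ge\delta^\kappa$. Let $B$ be the ball of radius $20n\delta$ concentric with $P$, and let $k_0=\lceil\frac12\log_2(1/\delta)\rceil$. If $\delta_0$ is small then $2^{k_0}B\subset B_{(1+\rho)/2}$, and by (b)
$$
\frac{\omega(2^{k_0}B)}{\omega(B)}\le C(n,Q,\rho)\,\delta^{-\kappa}\le\delta^{-\kappa-1}\le4^{(\kappa+1)k_0}.
$$
So $\omega(2^{k+1}B)\le4^{\kappa+1}\omega(2^kB)$ for some $0\le k<k_0$. By Lemma \ref{Ldoub}(ii), the multiplicity of $u$ on $B$ is bounded in terms of $n,Q,\kappa$. The linear estimate, with the interior of $3P$ as $U$ and $B$ as $\Omega$, gives a rotation $R_P$ with
\begin{equation}\label{c1}
\|Dv-R_PDu\|_{L^q(3P)}\le C\ep .
\end{equation}
By Lemma \ref{Ldoub}(i) we also have $\omega(4P)\le C\omega(\frac12P)$, and so by \eqref{loc}
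\begin{equation}\label{c2}
\|Du\|_{L^q(3P)}\le C\delta^{\frac nq-1}\omega(P)\le C\|Du\|_{L^q(P)}.
\end{equation}

If $P_1,P_2$ are consecutive cubes of a chain at level $h$, then $P_1\subset3P_1\cap3P_2$. So \eqref{c1}, \eqref{c2} and \eqref{alg} give $|R_{P_1}-R_{P_2}|\le C\delta^{1-n/q}\ep/h$. A shortest chain has at most $C\delta^{-n}$ cubes, hence $|R_P-R_{P'}|\le C\delta^{-n}\delta^{1-n/q}\ep/h$. The lemma follows from this, \eqref{c1} and \eqref{c2}.
\end{proof}

\begin{lemma}\label{Lsep}
Let $0<r<1$. There are $\theta_0=\theta_0(n,Q,r)\in(0,1)$ and $C$ with the following property. Let $u$ be $Q$-quasiregular with $|u|\le1$ on $B_1$, let $0<\tau<1$, and let $x_1,x_2\in B_r$ lie in different components of $\{x\in B_1:|u(x)|>\tau\}$. Then
$$
\min\big(|u(x_1)|,|u(x_2)|\big)\le C\tau^{\theta_0}.
$$
If $n=2$ one can take $\theta_0=\theta_*(Q,r)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lsep}]
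By the maximum principle neither component is relatively compact in $B_1$. So both meet $\partial B_s$ for every $s\in(r,1)$. As this sphere is connected, it contains a point where $|u|\le\tau$. By the maximum principle it also contains a point where $|u|\ge|u(x_1)|$. Apply \eqref{sph} and \eqref{logest} to $\log\psi$ with $\rho=(1+r)/2$. This gives
$$
\log\frac{1-\log\tau}{1-\log|u(x_1)|}\le C',
$$
and hence $|u(x_1)|\le e\,\tau^{\theta_0}$ with $\theta_0=e^{-C'}$. The planar statement is proved in the Appendix.
\end{proof}

\subsection{Proof of Proposition \ref{P1} completed}
Choose $r<r_1<\rho<1$, put $\theta_0=\theta_0(n,Q,r_1/\rho)$ and let $0<\theta<\theta_0$. Since $\theta_*$ is continuous, for $n=2$ every $\theta<\theta_*(Q,r)$ arises in this way. Put
$$
\kappa=\frac{3n}{\theta_0-\theta},\qquad\delta=\tau^{1/\kappa},\qquad\text{so that}\quad\delta^{-3n}\tau^{\theta_0}=\tau^\theta.
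$$
If $\tau$ is bounded below we can take $X=B_r$. So assume that $\delta\le\delta_0$, and that $3P\subset B_{r_1}$ for every $P\in\G$ meeting $B_r$. Let $\G'$ be the family of cubes of $\G$ contained in $B_{r_1}$.

\step{Step 1} If $P_1,P_2\in\G'$ are not joined at level $h>0$, then
\begin{equation}\label{bottle}
\min\big(\omega(P_1),\omega(P_2)\big)\le C_2(\delta^{-n}h)^{\theta_0}.
\end{equation}

\step{Proof of Step 1} By (b), $\omega(B_\rho)\le C_0$ for a constant $C_0$. So we may assume that $\delta^{-n}h$ is small, and then also that $\omega(P_1),\omega(P_2)\ge h$. Let $Z$ be the union of the cubes $P\in\G$ with $\omega(P)<h$. A path in $B_\rho\setminus Z$ meets only cubes with $\omega(P)\ge h$. Hence $Z$ separates the interiors of $P_1$ and $P_2$ in $B_\rho$, and by (S) so does some component $Z_0$ of $Z$. Since $Z_0$ is a connected union of at most $C\delta^{-n}$ cubes,
$$
\omega(Z_0)\le\sigma:=C\delta^{-n}h.
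$$
Pick $a\in u(Z_0\cap B_\rho)$ and interior points $x_i$ of $P_i$ with $|u(x_i)-a|\ge\omega(P_i)/3$. If $|u(x_i)-a|\le\sigma$ for some $i$, then \eqref{bottle} holds. Otherwise $x_1,x_2$ lie in different components of $\{x\in B_\rho:|u(x)-a|>\sigma\}$. Then \eqref{bottle} follows from Lemma \ref{Lsep} applied to $x\mapsto(u(\rho x)-a)/C_0$.

\step{Step 2} We choose $R$ and $X$. Let $P_0$ maximize $\omega$ over $\G'$. For $P\in\G'$ define $h_P>0$ by
$$
\omega(P)=2C_2(\delta^{-n}h_P)^{\theta_0}.
$$
By Step 1, $P$ and $P_0$ are joined at level $h_P$. Call $P$ \emph{large} if $h_P\ge\tau=\delta^\kappa$, and let $X$ be the part of $B_r$ not covered by the cubes $3P$ with $P$ large. Let $R=R_{P_0}$, or any rotation if no cube is large. For large $P$, Lemma \ref{Lchain} gives
$$
\|Dv-RDu\|_{L^q(3P)}\le C\delta^{-2n}h_P^{\theta_0-1}\|\E\|_{L^q(B_1)}\le C\delta^{-2n}\tau^{\theta_0-1}\|\E\|_{L^q(B_1)}.
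$$
Summing over at most $C\delta^{-n}$ cubes proves the second inequality in \eqref{prop}.

If $P\in\G$ meets $X$, then the $3^n$ grid cubes that form $3P$ belong to $\G'$ and none of them is large. So $\omega(3P)\le C\delta^{-n}\tau^{\theta_0}$. By \eqref{loc}, $\av{Du}_{\max(n,q),P}\le C\delta^{-n-1}\tau^{\theta_0}\le C\tau^\theta$. This proves the first inequality in \eqref{prop}. \qed

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Proof of Theorem \ref{T1} completed}
Fix $s\in(q_*,q)$ and let $0<\eta<1$. Let $u,v$ be as in the definition of admissibility. Apply Proposition \ref{P1}, rescaled to $B_2$, with exponent $s$, with $r=\frac12$, and with $\tau=c\eta^{1/(n\theta)}$. If $c$ is small then $\nu(X)\le C\tau^{n\theta}\le\eta$. By \eqref{alg}, \eqref{dual} and (b),
$$
\int_{B_1\setminus X}|W-R|\,d\nu\le C\|Dv-RDu\|_{L^s(B_1\setminus X)}\|Du\|_{L^{(n-1)s'}(B_1)}^{n-1}\le C\tau^{\theta-1}\|\E\|_{L^s(B_2)}.
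$$
Thus $C\eta^{-(1-\theta)/(n\theta)}$ is $(s,\eta)$-admissible. In Lemma \ref{Lstrong} we can therefore take $A=\Lambda^C$, and \eqref{main} follows. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $K=C_p^{1/(2p)}$. By H\"older's inequality $\nu(F)\ge|F|^{1+1/p}K^{-2}$ for measurable $F\subset B_1$. Taking $F=B_1$ shows that $K\ge1$. Now divide $u$ and $v$ by $\pi$, so that $\int_{B_1}|Du|\le1$. We use Lemma \ref{Lchain} with $n=q=2$, $\rho=\frac12$ and
$$
\gamma=3+\frac1p,\qquad\kappa=2\gamma,\qquad\delta=\delta_1K^{-1/\gamma},
$$
where $\delta_1=\delta_1(p,Q)$ is small. By \eqref{loc}, every $P\in\G$ satisfies
$$
\omega(P)\ge c\,\nu(\tfrac12P)^{1/2}\ge h:=c\,\delta^{\gamma-2}K^{-1}.
$$
Since $K^{-1}\ge\delta^\gamma$, we have $h\ge c\delta^{2\gamma-2}\ge\delta^\kappa$ if $\delta_1$ is small enough. Any two cubes of $\G$ are joined at level $h$. By \eqref{loc} again, $\sum_{P\in\G}\omega(P)^2\le C\int_{B_1}|Du|^2\le C$. Fix $P'\in\G$, square the estimate of Lemma \ref{Lchain} and sum over $P$. With \eqref{ES} this gives
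$$
\|Dv-R_{P'}Du\|_{L^2(B_{1/2})}\le C\delta^{-2}h^{-1}\ep^{\frac12}\le C\delta^{-\gamma}K\ep^{\frac12}\le CK^2\ep^{\frac12},
$$
where $C$ depends only on $p$ and $Q$. \qed

\subsection{Proof of Theorem \ref{T3}}
If $\|\E\|_{L^q(B_1)}>1$, then \eqref{holder} follows from \eqref{triv} and (b). So it is enough to bound the left side of \eqref{holder} by $C\ep^\theta$ whenever $\|\E\|_{L^q(B_1)}\le\ep$ and $0<\ep\le1$.

\step{Step 1} Let $q_*<q<q^*$. Apply Proposition \ref{P1} with $\tau=\ep$, and use \eqref{triv} on $X$. This gives $\|Dv-RDu\|_{L^q(B_r)}\le C\ep^\theta$, with any $\theta<\theta_*$ if $n=2$.

\step{Step 2} Let $1\le q\le q_*$. Fix $r<\rho<1$ and $n<t<q^*$, so that $\|Du\|_{L^t(B_\rho)}\le C$. Put $L=\ep^{-1/(t-1)}$. Lipschitz truncation \cite[Proposition A.1]{FJM} gives a mapping $\tilde v$ on $B_\rho$ with
$$
|D\tilde v|\le CL,\qquad \int_{B_\rho}|Dv-D\tilde v|\le C\int_{B_\rho\cap\{|Dv|>L\}}|Dv| .
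$$
As $|Dv|\le\E+|Du|$, the last integral is at most $C(\ep+L^{1-t})\le C\ep$. So the error $\tilde\E$ of the pair $(u,\tilde v)$ satisfies $\int_{B_\rho}\tilde\E\le C\ep$ and $\tilde\E\le CL+|Du|$. Therefore
$$
\int_{B_\rho}\tilde\E^n\le CL^{n-1}\ep+C\int_{B_\rho\cap\{|Du|>L\}}|Du|^n\le CL^{n-t}=C\ep^{\frac{t-n}{t-1}}.
$$
Apply Step 1 with exponent $n$ to $(u,\tilde v)$ on $B_\rho$. We get $\|Dv-RDu\|_{L^1(B_r)}\le C\ep^{\theta'}$ for some rotation $R$ and some $\theta'>0$. By \eqref{triv} the function $(|Dv-RDu|-\E)_+$ is bounded in $L^t(B_r)$. Interpolating between $L^1$ and $L^t$ bounds its $L^q$ norm by $C\ep^\theta$ with $\theta>0$. This proves \eqref{holder}.

The failure of \eqref{holder} for $\theta>\theta_*$ is Example 1 below. \qed

\section{Examples}\label{examples}

\step{Example 1: the exponent $\theta_*$} Let $n=2$, $1\le q<q^*$ and $0<\alpha<1-\theta_*$. Take a mapping that gives equality in \eqref{HP} for the points $\pm r$ and compose it with a M\"obius map. This gives a $Q$-quasiconformal mapping $w$ of $B_1$ onto itself with $w(\pm r)=\pm\rho$, where $2\rho/(1+\rho^2)=\cos(\pi\theta_*/2)$. Equivalently $\frac4\pi\arctan\rho=1-\theta_*$. As $w$ extends by reflection to a $Q$-quasiconformal mapping near $\overline{B_1}$, we have $Dw\in L^q(B_1)$.

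Let $g=\frac4\pi\arctan(\lambda w)$, with $\lambda<1$ so close to $1$ that $g(r)>\alpha$. Then $|\mathrm{Re}\,g|<1$ and $Dg\in L^q(B_1)$, and there are discs $V_\pm\subset B_r$ on which $\pm\mathrm{Re}\,g>\alpha$. For large $N$ consider the $Q$-quasiregular mappings
$$
u=\cosh(Ng),\qquad v=\sinh(Ng).
$$
We have $S(Du)=N|\sinh Ng|\,S(Dg)$ and $S(Dv)=N|\cosh Ng|\,S(Dg)$. Since $\big||\cosh\zeta|-|\sinh\zeta|\big|\le\min(|e^\zeta|,|e^{-\zeta}|)\le1$,
$$
\|S(Du)-S(Dv)\|_{L^q(B_1)}\le CN,\qquad\|Du\|_{L^1(B_1)}\le CNe^N.
$$
If $R$ is multiplication by the unimodular number $\beta$, then
$$
|Dv-RDu|=\tfrac N2\,\big|(1-\beta)e^{Ng}+(1+\beta)e^{-Ng}\big|\,|Dg|.
$$
One of $|1-\beta|$, $|1+\beta|$ is at least $1$. Integrating over $V_+$ or $V_-$ gives $\|Dv-RDu\|_{L^q(B_r)}\ge cNe^{\alpha N}$ for all $R$. After dividing $u$ and $v$ by $CNe^N$, we see that \eqref{holder} forces $\theta\le1-\alpha$. As $\alpha<1-\theta_*$ was arbitrary, $\theta\le\theta_*$.

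\medskip
In the remaining examples $U=B_1$ and $\Omega=B_2$.

\step{Example 2: the dependence on $m$} For $n=2$ take $u=\cosh Nz$ and $v=\sinh Nz$. Then $m\le CN$, and the computation above shows that the constant in \eqref{main} is at least $ce^{N/2}$.

For $n\ge3$ let $F:\R^n\to\R^n$ be the quasiregular analogue of the sine function in \cite{BE}. It is bounded on $\{|x_n|\le1\}$ and satisfies $|DF|\asymp e^{|x_n|}$ a.e. It is injective on each half-beam $T\times[0,\infty)$ and $T\times(-\infty,0]$, where $T$ runs through a tiling of $\R^{n-1}$ by equal cubes. Let $\Phi:\R\to SO(n)$ be smooth and equal to two different constants on $(-\infty,-1]$ and $[1,\infty)$. Put $u(x)=F(Nx)$ and $v(x)=\Phi(Nx_n)u(x)$. Then $m\le CN^{n-1}$ and $\E\le CN$, while $\|Dv-RDu\|_{L^q(B_1)}\ge cNe^{N/2}$ for all $R$. So in both cases the constant in \eqref{main} is at least $c\exp(cm^{1/(n-1)})$.

\step{Example 3: failure for $n=2$, $Q>1$ and $q\ge\frac{2Q}{Q-1}$} Let $V_\pm$ be the discs of radius $\frac14$ about $z_\pm=\pm\frac12$. Let $u_k$ be the identity outside these discs, and
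$$
u_k(z)=z_\pm+(z-z_\pm)\max\big(4|z-z_\pm|,1/k\big)^{\frac1Q-1}\qquad\text{on }V_\pm.
$$
Then $u_k$ is $Q$-quasiconformal and $\|Du_k\|_{L^q(V_\pm)}\to\infty$. Let $\Psi$ be a diffeomorphism that is the identity on $V_-$ and a non-trivial rotation about $z_+$ on $V_+$. Put $v_k=\Psi\circ u_k$. Then $\E$ is bounded and independent of $k$, but $\min_R\|Dv_k-RDu_k\|_{L^q(B_1)}\to\infty$.

\step{Example 4: failure for $n=2$ and $1<q\le\frac{2Q}{Q+1}$} We couple the staircase laminate that Conti, Faraco and Maggi \cite{CFM} used for Korn's inequality in $L^1$ with a quasiconformal staircase of the type used in \cite{AFS}. For $\xi=(\alpha,a)$ and $\xi'=(\beta,b)$, let $[\xi,\xi']$ be the $4\times2$ gradient of the linear mapping $(u,\phi)$ with
$$
Du=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad D\phi=\begin{pmatrix}0&b\\a&0\end{pmatrix}.
$$
Changing only $\xi$, or only $\xi'$, is a rank-one change. The matrix $D\phi\,(Du)^{-1}$ belongs to the space $\mathrm{Skew}$ of skew-symmetric matrices when $a/\alpha=-b/\beta$.

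For $1<x<y$ put $\xi_j=(x^j,y^j)$ and $\bar\xi_j=(x^j,-y^j)$. Direct calculation gives
$$
\xi_j=\lambda\,k\bar\xi_j+(1-\lambda)\xi_{j+1}=\lambda'\,k'\bar\xi_{j+1}+(1-\lambda')\xi_{j+1},
$$
where
$$
1-\lambda=\frac2{x+y},\quad k=\frac{y-x}{x+y-2},\quad1-\lambda'=\frac{x+y}{2xy},\quad k'=\frac{y-x}{2xy-x-y}.
$$
So two rank-one splittings turn $[\xi_j,\xi_j]$ into three atoms:
$$
[k\bar\xi_j,\xi_j],\qquad[\xi_{j+1},k'\bar\xi_{j+1}],\qquad[\xi_{j+1},\xi_{j+1}].
$$
The first has weight $\lambda$ and the last has weight $1/(xy)$. Starting from $[\xi_0,\xi_0]$, repeat this $N$ times, always on the last atom. The result is a laminate of finite order, and $D\phi\,(Du)^{-1}$ is skew at all of its atoms except $[\xi_N,\xi_N]$.

Given a large $T$, choose $0<\gamma<q-1$ with $(q-1-\gamma)T\le1$, and put $y=e^{T/N}$, $x=y^\gamma$. As $N\to\infty$,
$$
k,k'\to\frac{1-\gamma}{1+\gamma}\in\Big(\frac1Q,1\Big),\qquad N\lambda\to\frac{(1+\gamma)T}2 .
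$$
Here we used $\gamma<q-1\le\frac{Q-1}{Q+1}$. Fix $N$ large. Then $Du$ has positive determinant and distortion less than $Q$ at every atom. The contribution of $[\xi_N,\xi_N]$ to the mean of $|D\phi|^q$ is $2^{q/2}y^{qN}(xy)^{-N}\le C$. The atoms $[k\bar\xi_j,\xi_j]$ contribute at least $\sum_{j<N}\lambda y^{qj}(xy)^{-j}\ge N\lambda\ge T/2$.

A laminate of finite order can be realized by a Lipschitz mapping whose boundary values are the linear map given by the barycentre, and whose gradient is a.e.\ as close as we like to the atoms, with the prescribed volume fractions \cite[Section 2]{AFS}. Do this on $B_{1/2}$ and extend by the linear map. We obtain Lipschitz mappings $u,\phi$ with $(Du)^{-1}$ bounded and
$$
\|D\phi\|_{L^q(B_1)}^q\ge cT,\qquad\|\dist(D\phi,\mathrm{Skew}\cdot Du)\|_{L^q(B_1)}\le C,
$$
where $c,C$ do not depend on $T$. The mapping $u$ is $Q$-quasiregular and is the identity outside $B_{1/2}$. Hence it is injective, and $\int_{B_1}|Du|^2\le2Q\pi$.

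Let $v=u+h\phi$. For $M\in\mathrm{Skew}$ we have $e^{hM}\in SO(2)$, so $\E\le h\dist(D\phi,\mathrm{Skew}\cdot Du)+O(h^2)$ uniformly as $h\to0^+$. Thus $\|\E\|_{L^q(B_1)}\le Ch$ for small $h$. If \eqref{main} held, then $\|h D\phi-(R-I)Du\|_{L^q(B_1)}\le Ch$ for some $R$. Restricting to $B_1\setminus B_{1/2}$ gives $|R-I|\le Ch$. As $q<2$, it follows that $\|D\phi\|_{L^q(B_1)}\le C$. This is false for large $T$.

\section{Appendix}

We prove Lemma \ref{Lsep} for $n=2$ with $\theta_0=\theta_*(Q,r)$ and $C=1$. Step 2 is an extremal problem for harmonic measure of the kind studied by Barnard, Cole and Solynin \cite{BCS}. Its conclusion is known, see Dubinin and Vuorinen \cite{DV}; we include a short proof for completeness.

By the Stoilow decomposition \cite[Section 5.5]{AIM}, $u=f\circ w$, where $w$ is a $Q$-quasiconformal mapping of $B_1$ onto itself and $f$ is holomorphic. Put $z_i=w(x_i)$ and define $\theta\in(0,1)$ by $\varrho(z_1,z_2)=\cos(\pi\theta/2)$. By \eqref{HP} and \eqref{thetastar}, $\theta\ge\theta_*$. So it suffices to show that $\min_i|f(z_i)|\le\tau^\theta$.

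\step{Step 1} We reduce to a single crosscut. Replace $f(z)$ by $f(\lambda z)$ and $z_i$ by $z_i/\lambda$ with $\lambda<1$ close to $1$, and increase $\tau$ slightly. The hypothesis is preserved, and the conclusion passes to the limit. So we may assume that $f$ is holomorphic near $\overline{B_1}$, and that $\tau$ is a regular value of $|f|$ and of its restriction to $\partial B_1$.

Then $\{|f|=\tau\}\cap\overline{B_1}$ is a finite disjoint union of smooth closed curves and crosscuts. By (S) one of these, say $\Gamma$, separates $z_1$ from $z_2$. By the maximum principle $\Gamma$ is not a closed curve. So it cuts $B_1$ into Jordan domains $\Omega_1\ni z_1$ and $\Omega_2\ni z_2$. Let $\alpha_i$ be the harmonic measure of $\partial\Omega_i\setminus\Gamma$ in $\Omega_i$ at $z_i$. The two constants theorem gives $|f(z_i)|\le\tau^{1-\alpha_i}$.

\step{Step 2} We have $\min(\alpha_1,\alpha_2)\le1-\theta$.

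\step{Proof of Step 2} In the half-disc $H=B_1\cap\{\mathrm{Re}\,z>0\}$, the semicircle has harmonic measure $\frac4\pi\mathrm{Re}\arctan z$. Put $\rho_i=\tan(\pi\alpha_i/4)$. Since the harmonic measures agree, there is a conformal map $F_i:H\to\Omega_i$ that sends the diameter to $\Gamma$ and $\rho_i$ to $z_i$.

Let $I$ be the hyperbolic segment from $z_1$ to $z_2$. Let $\chi$ be its capacitary potential, equal to $1$ on $I$ and to $0$ on $\partial B_1$. Extend $\chi\circ F_i$ to $B_1$ by even reflection in the diameter. The extension is continuous and vanishes on $\partial B_1$. Since $I$ joins $z_i$ to $\Gamma$, the extension equals $1$ on a continuum in $B_1$ containing $\pm\rho_i$. Now $\varrho(\rho_i,-\rho_i)=\sin(\pi\alpha_i/2)$. So conformal invariance and Gr\"otzsch's theorem give
$$
2\int_{\Omega_i}|\nabla\chi|^2\ge\frac{2\pi}{\mu(\sin(\pi\alpha_i/2))},\qquad\text{while}\qquad\int_{B_1}|\nabla\chi|^2=\frac{2\pi}{\mu(\cos(\pi\theta/2))}.
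$$
One of the domains $\Omega_i$ carries at most half of the Dirichlet integral of $\chi$. For that $i$ we get $\sin(\pi\alpha_i/2)\le\cos(\pi\theta/2)$, that is $\alpha_i\le1-\theta$. With Step 1 this completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADGY} R. Alaifari, I. Daubechies, P. Grohs, R. Yin. Stable phase retrieval in infinite dimensions. Found. Comput. Math. 19 (2019), 869--900.

\bibitem{AY} H. Araki, S. Yamagami. An inequality for Hilbert--Schmidt norm. Comm. Math. Phys. 81 (1981), 89--96.

\bibitem{As} K. Astala. Area distortion of quasiconformal mappings. Acta Math. 173 (1994), 37--60.

\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi Jr. Convex integration and the $L^p$ theory of elliptic equations. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.

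\bibitem{BCS} R. W. Barnard, L. Cole, A. Yu. Solynin. Minimal harmonic measure on complementary regions. Comput. Methods Funct. Theory 2 (2002), 229--247.

\bibitem{BE} W. Bergweiler, A. Eremenko. Dynamics of a higher dimensional analog of the trigonometric functions. Ann. Acad. Sci. Fenn. Math. 36 (2011), 165--175.

\bibitem{Bo} B. Bojarski. Remarks on Sobolev imbedding inequalities. In \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{Bor} M. Borken. A characterization of submanifolds of $\R^{m\times n}$ satisfying optimal rigidity estimates. arXiv:2609.13218.

\bibitem{CM1} P. G. Ciarlet, C. Mardare. Continuity of a deformation in $H^1$ as a function of its Cauchy--Green tensor in $L^1$. J. Nonlinear Sci. 14 (2004), 415--427.

\bibitem{CM2} P. G. Ciarlet, C. Mardare. Nonlinear Korn inequalities. J. Math. Pures Appl. 104 (2015), 1119--1134.

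\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller. Korn's second inequality and geometric rigidity with mixed growth conditions. Calc. Var. Partial Differential Equations 50 (2014), 437--454.

\bibitem{CFM} S. Conti, D. Faraco, F. Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. Arch. Ration. Mech. Anal. 175 (2005), 287--300.

\bibitem{DV} V. N. Dubinin, M. Vuorinen. An extremal decomposition problem for harmonic measure. Proc. Amer. Math. Soc. 140 (2012), 2441--2446.

\bibitem{FJM} G. Friesecke, R. D. James, S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. Comm. Pure Appl. Math. 55 (2002), 1461--1506.

\bibitem{GR} P. Grohs, M. Rathmair. Stable Gabor phase retrieval and spectral clustering. Comm. Pure Appl. Math. 72 (2019), 981--1043.

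\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio. \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem{HK} J. Heinonen, P. Koskela. Weighted Sobolev and Poincar\'e inequalities and quasiregular mappings of polynomial type. Math. Scand. 77 (1995), 251--271.

\bibitem{IM} T. Iwaniec, G. Martin. \emph{Geometric Function Theory and Non-linear Analysis}. Oxford University Press, 2001.

\bibitem{LLP} X. Lamy, A. Lorent, G. Peng. Quantitative rigidity of differential inclusions in two dimensions. arXiv:2208.08526.

\bibitem{LV} O. Lehto, K. I. Virtanen. \emph{Quasiconformal Mappings in the Plane}. Second edition, Springer, 1973.

\bibitem{Le} A. K. Lerner. A pointwise estimate for the local sharp maximal function with applications to singular integrals. Bull. Lond. Math. Soc. 42 (2010), 843--856.

\bibitem{LN} S. Li, I. Newell. A geometric rigidity estimate for codimension-1 immersions into spheres. arXiv:2609.37665.

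\bibitem{Lo1} A. Lorent. On functions whose symmetric part of gradient agree and a generalization of Reshetnyak's compactness theorem. arXiv:1105.3993.

\bibitem{Lo} A. Lorent. Rigidity of pairs of quasiregular mappings whose symmetric part of gradient are close. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 23--65. Preprint arXiv:1312.0339 (2013).

\bibitem{NR} S. Neukamm, K. Richter. Linearization and homogenization of nonlinear elasticity close to stress-free joints. arXiv:2406.04831.

\bibitem{Ri} S. Rickman. \emph{Quasiregular Mappings}. Springer, 1993.

\end{thebibliography}
\end{document}
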